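\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\algt}{\mathfrak{t}}
\newcommand{\algk}{\mathfrak{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\te}{\widetilde{e}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
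\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Fl}{Fl}

\begin{document}

\title[The degree of symmetry of flag manifolds]{The degree of symmetry of complex Grassmannians and flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines the degree of symmetry and the torus degree of symmetry of every manifold of partial flags in $\C^{n}$, and in particular of every complex Grassmannian.
Let $M$ be a closed topological manifold which is homotopy equivalent to such a flag manifold.
We prove that a torus acting continuously and effectively on $M$ has dimension at most $n-1$.
No invariant structure is assumed, and the fixed points need not be isolated.
The proof follows the defining relations of $H^{*}(M)$ under restriction to the fixed sets of subtori.
As an application, we show that a compact Lie group acting effectively on $M$ has dimension at most $n^{2}-1$, and that for connected groups equality holds only for the standard action of $PU(n)$.
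Hence the symmetric metric on a complex Grassmannian is, up to isometry and scaling, its unique most symmetric metric.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:1}

The {\it degree of symmetry} of a closed manifold is the largest dimension of a compact Lie group acting effectively on it.
If only tori are allowed, one obtains the {\it torus degree of symmetry} (see \cite{Hs75}).
For a homogeneous space of a compact simple Lie group, one expects the largest action to be a transitive one.
This expectation goes back to W.-Y.~Hsiang, who treated real Stiefel manifolds of $2$-frames in \cite{Hs67}.
In this paper, we confirm it for the complex Grassmannians and for all other flag manifolds of type $A$.

We first fix the setting and recall the earlier work.
Let $n=n_{1}+\cdots+n_{s}$, where $s\ge 2$ and $1\le n_{1}\le\cdots\le n_{s}$, and put
\[
\Fl=\Fl(n_{1},\ldots,n_{s})=U(n)/U(n_{1})\times\cdots\times U(n_{s}).
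\]
For $s=2$ this is the Grassmannian $G_{n_{1}}(\C^{n})$.
The group $PU(n)$, of rank $n-1$ and dimension $n^{2}-1$, acts effectively on $\Fl$.

Kuroki \cite{Ku} bounds the dimension of a torus extending a given GKM action by the rank of a group attached to the GKM graph.
He deduces that the standard torus action on $G_{2}(\C^{n})$ has no extension which preserves the complex structure, and he points out the analogy with the torus degree of symmetry.
The same computation applies to all Grassmannians (see the introduction of \cite{So}), and the GKM graphs of other homogeneous spaces are studied in \cite{KS}.
Such graphs control only those actions which contain the standard one.
An arbitrary action need not be GKM, and its weights are not known in advance.
This leaves the following problem.

\begin{problem}
\label{prob}
Can a compact Lie group of larger rank, or of larger dimension, than $PU(n)$ act effectively on $\Fl$?
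\end{problem}

The answer is known to be negative at the two ends of the family.
For projective spaces this is classical (see \cite{Hs75}).
For complete flag manifolds, of any Lie type, it is a theorem of Hauschild \cite{Ha86}.
His method requires the cohomology ring to be generated by $H^{2}$ and to have a definite quadratic relation.
If $n_{s}\ge 2$, then $H^{*}(\Fl)$ has no relation in $H^{4}$.
For partial flag manifolds $G/H$, Hauschild \cite{Ha10} characterizes the standard action among the actions of $G$ itself by a condition on Steenrod operations.
To our knowledge, Problem~\ref{prob} has remained open even for the family $G_{2}(\C^{n})$.

Our main theorem settles the question of the rank (see Section~\ref{sect:5}).

\begin{theorem}
\label{main:1}
Let $M$ be a closed topological manifold which is homotopy equivalent to $\Fl(n_{1},\ldots,n_{s})$.
If a torus $T$ acts continuously and effectively on $M$, then $\dim T\le n-1$.
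\end{theorem}

The question of the dimension, together with the case of equality, is then answered as follows (see Section~\ref{sect:6}).

\begin{theorem}
\label{main:2}
Let $M$ be as in Theorem~\ref{main:1}.
If a compact connected Lie group $G$ acts continuously and effectively on $M$, then $\dim G\le n^{2}-1$.
If equality holds, then $G\simeq PU(n)$, and $M$ is equivariantly homeomorphic to $\Fl(n_{1},\ldots,n_{s})$.
\end{theorem}

\begin{corollary}
\label{main:3}
The torus degree of symmetry of $\Fl$ is $n-1$ and its degree of symmetry is $n^{2}-1$, both for smooth and for continuous actions.
If a closed Riemannian manifold is homotopy equivalent to $\Fl$, then its isometry group has dimension at most $n^{2}-1$.
Equality holds if and only if it is isometric to $\Fl$ with a $PU(n)$-invariant metric.
\end{corollary}

\begin{remark}
Theorem~\ref{main:1} does not follow from the Betti numbers.
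For even $n$, the Grassmannian $G_{2}(\C^{n})$ has the Betti numbers of $\C P^{n-2}\times \mathbb{H}P^{n/2-1}$, on which a torus of dimension $3n/2-2$ acts effectively.
Moreover, torus actions on $\Fl$ need not be linear.
For even $n\ge 4$, regard $\C^{n}$ as $\mathbb{H}^{n/2}$.
Then $\Fl(1,1,n-2)$ is the projectivization of the bundle $L^{\perp}=jL\oplus (L\oplus jL)^{\perp}$ over $\C P^{n-1}$, where $L$ is the tautological line bundle.
Rotating the first summand gives a circle action with a fixed component $\C P^{n-1}$, which no linear circle action has.
\end{remark}

As in Hauschild's work, we regard equivariant cohomology as a deformation of the complete intersection $H^{*}(M)$.
Apart from the case of projective spaces, this ring has a defining relation in $H^{2n-2}$.
We show that this relation survives on a fixed component of a subtorus of codimension at most $n-2$.
If $\dim T\ge n$, it therefore survives on a fixed component of a $2$-torus.
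This forces a certain family of curves to be trivial, and the rationality of the weights then contradicts the irrationality of the $n$th roots of unity.

The paper is arranged in the following way.
Section~\ref{sect:2} recalls the localization theorem and defines the module of relations.
Section~\ref{sect:3} shows that relations are detected on fixed sets of small rank.
Section~\ref{sect:4} contains the analysis of actions of $2$-tori.
Theorem~\ref{main:1} is proved in Section~\ref{sect:5}, and Theorem~\ref{main:2} and Corollary~\ref{main:3} in Section~\ref{sect:6}.

\section{Torus actions and their modules of relations}
\label{sect:2}

This section collects the notation and the basic facts.
Throughout the paper, $M$ is as in Theorem~\ref{main:1} and $\dim M=2m$.
Cohomology means \v{C}ech cohomology with rational coefficients.
{\it All degrees are halved}, so that a class in $H^{2j}$ has degree $j$.

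\subsection{Factorizations of polynomials}
\label{sect:2.1}

Put $l=n_{s}$ and $k=n-l$.
Take variables $c_{a,i}$ of degree $i$, for $1\le a\le s$ and $1\le i\le n_{a}$, and define $e_{1},\ldots,e_{n}$ by
\[
C_{a}(z)=z^{n_{a}}+c_{a,1}z^{n_{a}-1}+\cdots+c_{a,n_{a}},\qquad
E(z)=\prod_{a=1}^{s}C_{a}(z)=z^{n}+e_{1}z^{n-1}+\cdots+e_{n}.
\]
The ring $P=\Q[c_{a,i}]/(e_{1},\ldots,e_{l})$ is the polynomial ring on the $k$ variables $c_{a,i}$ with $a<s$.
We write $c$ for this tuple of variables.
Borel's presentation reads
\[
H^{*}(M)=P/(e_{l+1},\ldots,e_{n}),
\]
and $e_{l+1},\ldots,e_{n}$ is a regular sequence.
For $1\le d\le k$, put
\[
O_{d}=P/(e_{l+1},\ldots,e_{n-d}).
\]
This is a complete intersection of dimension $d$, and it is free of rank $\chi(M)$ over $\Q[e_{n-d+1},\ldots,e_{n}]$.

The points of $\Spec O_{1}$ are the factorizations of the polynomials $z^{n}+e_{n}$.
We call an irreducible component of $\Spec (O_{1}\otimes\C)$ a {\it branch}.
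It has the form $\{z\cdot c^{0}\mid z\in\C\}$, where $e_{n}(c^{0})\neq 0$ and $z$ acts on a coordinate of degree $i$ by $z^{i}$.
A branch is called {\it rational} if it contains a nonzero $\Q$-point.

\begin{lemma}
\label{lem:2-1}
\begin{enumerate}
\item $\Spec O_{d}$ is smooth away from the origin. In particular, $O_{d}$ and $O_{d}\otimes\C$ are normal domains for $d\ge 2$.
\item If $k\ge 2$ and every branch is rational, then $\Fl$ is $G_{2}(\C^{4})$ or $G_{2}(\C^{6})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) At a nonzero point of $\Spec O_{d}$, the polynomial $nE-zE'$ is nonzero of degree at most $d-1$.
Hence $\deg\gcd(E,E')\le d-1$.
The differential of $(C_{a})\mapsto E$ has as its image the multiples, of degree less than $n$, of $\gcd_{a}(E/C_{a})$.
This last polynomial divides $\gcd(E,E')$.
So the coefficients of $z^{d},\ldots,z^{n-1}$ can be prescribed arbitrarily, i.e., $de_{1},\ldots,de_{n-d}$ are independent.
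Normality follows from Serre's criterion.

(2) Every partition of the $n$th roots of unity into blocks of sizes $n_{1},\ldots,n_{s}$ defines a branch.
If this branch is rational, then complex conjugation gives a reflection of the regular $n$-gon which preserves each block.
For $s\ge 3$, a partition into arcs has no such reflection, because the axis would pass through the midpoint of each arc.
For $s=2$ and $k\ge 3$, the block $\{0,1,\ldots,k-2,k\}\subset\Z/n$ has none, because its two runs have different lengths and so do its two gaps.
For $s=2$ and $k=2$, two adjacent roots give $c_{1,1}^{2}/c_{1,2}=2+2\cos(2\pi/n)$.
Since $n\ge4$, this is rational only for $n=4,6$.
\end{proof}

\subsection{Faces and localization}
\label{sect:2.2}

Let a torus $T$ act continuously and effectively on $M$.
There are only finitely many isotropy groups \cite[Chapter VI]{Bo}.
Let $R=H^{*}(BT)$ be the ring of polynomials with rational coefficients on $\algt$, and $R_{+}$ its graded maximal ideal.
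The word {\it generically} means ``after tensoring with $\Frac R$''.

A {\it face} is a connected component $Y$ of $M^{K}$ for some subtorus $K$.
Its {\it rank} is the dimension of the quotient of $T$ which acts effectively on $Y$.
For a prime ideal $\p\subset R$, let $K_{\p}$ be the subtorus whose Lie algebra is cut out by the linear forms in $\p$.
For $\tau\in\algt_{\C}$, let $K_{\tau}$ be the smallest subtorus whose complexified Lie algebra contains $\tau$.
The localization theorem (see \cite[Chapter 3]{AP} or \cite{Hs75}) says that
\begin{equation}
\label{loc}
H_{T}^{*}(Y)_{\p}\simeq H_{T}^{*}(Y^{K_{\p}})_{\p}.
\end{equation}
Since $H^{odd}(M)=0$, it has the following standard consequences.
Every face $Y$ contains a $T$-fixed point and has $H^{odd}(Y)=0$.
The $R$-module $H^{*}_{T}(Y)$ is finite and free, it injects into $H_{T}^{*}(Y^{T})$, and its fibre at $\tau$ is $H^{*}(Y^{K_{\tau}})\otimes\C$.

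Fix $p\in M^{T}$.
Restriction to $p$ augments the cohomology of each face through $p$.
Lift the variables $c$ to equivariant classes which vanish at $p$.
Then
\begin{equation}
\label{pres}
H_{T}^{*}(M)=(R\otimes P)/(\te_{l+1},\ldots,\te_{n}),
\end{equation}
where $\te_{j}$ is homogeneous and $\te_{j}\equiv e_{j}$ modulo $R_{+}$.
For $q\in M^{T}$, we write $f(q)\in R$ for the restriction of a class $f$ to $q$.
The points of the fibre of $\Spec H_{T}^{*}(M)$ over $\tau$ are the points $c(q)(\tau)$.
In particular, they are rational if $\tau$ is rational.
Moreover,
\begin{equation}
\label{collide}
c(q)(\tau)=c(q')(\tau)\iff \text{$q$ and $q'$ lie in the same component of $M^{K_{\tau}}$}.
\end{equation}

\begin{definition}[CI algebra]
A {\it CI algebra} is a connected graded augmented $R$-algebra $B$ which is finite and free over $R$, and for which $B/R_{+}B$ is a complete intersection.
\end{definition}

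In any finite graded polynomial presentation of a CI algebra, the ideal is generated by a regular sequence.
One may take any homogeneous lift, in this ideal, of a minimal generating set of the ideal of $B/R_{+}B$.
Hence all fibres of $B$ are complete intersections.
For a face $Y\ni p$, the ring $H^{*}(Y)\otimes\C$ is a direct factor of a fibre of \eqref{pres}.
So $H_{T}^{*}(Y)$ is a CI algebra (cf.\ \cite{Al}).

\begin{lemma}
\label{lem:2-3}
The linear forms $x(q)$, where $x\in P$ has degree $1$ and $q\in M^{T}$, span $\algt^{*}$.
Hence the fibre of $\Spec H_{T}^{*}(M)$ over any $\tau\neq 0$ has at least two points, and $\chi(Y)<\chi(M)$ for every face $Y\neq M$.
\end{lemma}
\begin{proof}
Otherwise all these forms vanish on some circle $K$.
Choose $x$ with $x^{m}\neq 0$ in $H^{*}(M)$.
Its restriction to $H_{K}^{*}(M^{K})=H^{*}(M^{K})[t]$ lies in $H^{2}(M^{K})$.
A proper closed subset of $M$ has $H^{2m}=0$.
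So $x^{m}$ restricts to zero, and $x^{m}=0$ in $H_{K}^{*}(M)$.
This is a contradiction.
\end{proof}

\subsection{The module of relations}
\label{sect:2.3}

Let $B$ be an augmented algebra over any commutative ring $R$.
Write $B=R[y]/J$, where the variables $y$ map into the augmentation ideal, and put $\m=(y)$.

\begin{definition}[Module of relations]
Let $L(B)$ be the two-term complex $J/\m J\to\m/\m^{2}$.
The kernel of its differential is called the {\it module of relations} of $B$, and is denoted by $\Rel(B)$.
\end{definition}

This is the Andr\'e--Quillen homology group $H_{1}(R,B,R)$ (see \cite{An}).
It is independent of the presentation and functorial in the pair $(R,B)$.
It commutes with flat base change in $R$, and it does not change if $B$ is replaced by a direct factor which carries the augmentation.
If $B$ is flat over $R$, then $L(B)$ commutes with every base change.
For a CI algebra, we may take both terms of $L(B)$ to be finite free modules generated in positive degrees.

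For a face $Y$, put $\Rel(Y)=\Rel(H^{*}(Y))$, and write $\Rel_{j}(Y)$ for its part of degree $j$.
The relations in a minimal presentation of $H^{*}(Y)$ form a basis of $\Rel(Y)$.
In particular, $\Rel(M)$ has the basis
\[
\rho_{l+1},\ldots,\rho_{n},
\]
where $\rho_{j}$ is the class of $e_{j}$.

\section{Detection of relations on faces}
\label{sect:3}

Here we show that a relation of degree $j$ survives on a face of rank less than $j$.
The space $\Rel(Y)$ is dual to the odd rational homotopy of $Y$, for which a localization theorem was proved by Allday \cite{Al}.
We combine localization with a depth argument of the kind used for equivariant cohomology in \cite{Br, AFP}.

\begin{theorem}
\label{thm:detect}
Let $Y\ni p$ be a face of rank $r$, and let $1\le j\le r$.
Then every nonzero element of $\Rel_{j}(Y)$ has a nonzero restriction to some face $Y'$ with $p\in Y'\subsetneq Y$.
\end{theorem}
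\begin{proof}
In this proof, $T$ denotes the $r$-torus acting effectively on $Y$, and $R=\Q[t_{1},\ldots,t_{r}]$.
Let $\mathcal{E}$ be the finite set of those nontrivial subtori which are identity components of intersections of isotropy groups.
For $\sigma\subset\mathcal{E}$, let $Y_{\sigma}$ be the component through $p$ of the common fixed set of $\sigma$ in $Y$.
Choose a finite set $X_{\sigma}$ of homogeneous algebra generators in the augmentation ideal of $H_{T}^{*}(Y_{\sigma})$.
Present $H_{T}^{*}(Y_{\sigma})$ on the disjoint union of the sets $X_{\sigma'}$ with $\sigma'\subset\sigma$.
The resulting complexes $L_{\sigma}=L(H_{T}^{*}(Y_{\sigma}))$ form a strictly commutative cube.
Let $D$ be its total complex, with $L_{\sigma}$ placed in the cohomological positions $|\sigma|$ and $|\sigma|+1$.
The terms of $D$ are finite free $R$-modules generated in positive degrees, and
\[
H^{0}(D/R_{+}D)=\ker\Bigl(\Rel(Y)\to\bigoplus_{K\in\mathcal{E}}\Rel(Y_{\{K\}})\Bigr).
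\]

Let $\p\neq R_{+}$ be a prime ideal.
Then $K_{\p}$ is nontrivial, and $Y^{K_{\p}}=Y^{K}$ for some $K\in\mathcal{E}$.
By \eqref{loc}, each map $L_{\sigma}\to L_{\sigma\cup\{K\}}$ is a quasi-isomorphism at $\p$.
So $D_{\p}$ is acyclic, and the cohomology of $D$ has finite length.
The same then holds for $D_{i}=D/(t_{1},\ldots,t_{i})D$.

Consider the exact sequences
\[
H^{a-1}(D_{i})\to H^{a-1}(D_{i+1})\stackrel{\partial}{\to} H^{a}(D_{i})\stackrel{t_{i+1}}{\longrightarrow}H^{a}(D_{i}),
\]
in which $\partial$ lowers the degree by one.
Multiplication by $t_{i+1}$ is not injective on a nonzero graded module of finite length.
Since $H^{a}(D_{r})=0$ for $a<0$, descending induction on $i$ gives $H^{a}(D_{i})=0$ for $a<r-i$.
Therefore the maps $\partial$ give injections
\[
H^{0}(D_{r})\hookrightarrow H^{1}(D_{r-1})\hookrightarrow\cdots\hookrightarrow H^{r}(D_{0}).
\]
The last group lies in positive degrees.
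So the first lies in degrees greater than $r$.
\end{proof}

Applying this to a minimal face, we obtain the following corollary.

\begin{corollary}
\label{cor:detect}
Let $l<j\le n$.
If a face $F\ni p$ is minimal with the property $\rho_{j}|_{F}\neq0$, then its rank is at most $j-1$.
\end{corollary}

\section{Actions of two-dimensional tori}
\label{sect:4}

Throughout this section, we assume that $k\ge2$, that a $2$-torus $K$ acts effectively on $M$, and that the component $F$ of $M^{K}$ through $p$ satisfies
\[
\rho_{n-1}|_{F}\neq 0.
\]
Put $R=H^{*}(BK)=\Q[t_{1},t_{2}]$, $B=H_{K}^{*}(M)$ and $A=H^{*}(F)$.
For a nonzero linear form $\alpha\in R$, considered up to scalars, let $K_{\alpha}$ be the circle defined by $\alpha=0$, and let $F_{\alpha}$ be the component of $M^{K_{\alpha}}$ through $p$.
Put
\[
B_{\alpha}^{0}=H^{*}_{K/K_{\alpha}}(F_{\alpha}),\qquad B_{\alpha}=H_{K}^{*}(F_{\alpha})=B_{\alpha}^{0}[\beta],
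\]
where $\beta$ is any linear form independent of $\alpha$.
We write $\partial_{\alpha}$ for the derivation $\partial/\partial\beta$ of $B_{\alpha}$, and also of $R=\Q[\alpha,\beta]$.
We call $\alpha$ a {\it weight} if $F_{\alpha}^{K}\neq F$.
The goal of this section is the following theorem.

\begin{theorem}
\label{thm:two}
The number of weights is finite and at least two.
Every nonzero linear form $x(q)$, where $x\in P$ has degree $1$ and $q\in M^{K}$, is a weight.
For a suitable choice of the lifts $c$, we have
\[
B=(R\otimes O_{1})\Big/\Bigl(g\prod_{\alpha}b_{\alpha}\Bigr),\qquad
B_{\alpha}=(R\otimes O_{1})/(gb_{\alpha}),\qquad
A=O_{1}/(g).
\]
Here $\alpha$ runs over the weights, $g\in O_{1}$ and $b_{\alpha}\in R\otimes O_{1}$ are homogeneous of positive degree, and $b_{\alpha}(p)\neq 0$.
\end{theorem}

\subsection{Relations of high degree}
\label{sect:4.1}

We begin with the faces $F_{\alpha}$.

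\begin{lemma}
\label{lem:4-2}
Let $k\ge3$.
For every $\alpha$, the part of $\Rel(F_{\alpha})$ of degree at least $n-1$ is spanned by $\rho_{n-1}|_{F_{\alpha}}$.
In particular, $\rho_{n}|_{F}=0$.
\end{lemma}
\begin{proof}
Put $Y=F_{\alpha}$, and use \eqref{pres} for the circle $K_{\alpha}$, with $H^{*}(BK_{\alpha})=\Q[t]$.
Take a minimal presentation of $H^{*}(Y)$ on variables $y$.
Lift the restriction map to a graded homomorphism $\widetilde{\varphi}:P[t]\to\Q[y][t]$, and let $\varphi$ be its reduction at $t=0$.
By \eqref{loc}, the classes of the $\widetilde{\varphi}(\te_{j})$ span $\Rel(Y)[t^{\pm1}]$.
Only $\te_{n-1}$ and $\te_{n}$ can involve relations of degree at least $n-1$.
So, if the lemma fails, there are exactly two such relations, namely $f=\varphi(e_{n-1})$ and a relation $f'$ of degree $\gamma\in\{n-1,n\}$.

Let $S$ be the quotient of $\Q[y]$ by the relations of degree at most $n-2$.
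It is free of rank $\chi(Y)$ over $\Q[f,f']$.
In $S[t]$ we have
\[
\widetilde{\varphi}(\te_{j})=0\ \ (j\le n-2),\qquad
\widetilde{\varphi}(\te_{n-1})=f,\qquad
\widetilde{\varphi}(\te_{n})\equiv \widetilde{v}f' \pmod f.
\]
If $\gamma=n$, then $\widetilde{v}$ is a nonzero constant.
If $\gamma=n-1$, then $\widetilde{v}=v+\kappa t$, where $v\in S$ has degree $1$ and $\kappa\in\Q\setminus\{0\}$.

We claim that $f,\varphi(e_{n})$ is a system of parameters of $S$.
This is clear for $\gamma=n$.
If it fails for $\gamma=n-1$, there is a complex point $y^{0}\neq0$ of $\Spec S$ with $f(y^{0})=v(y^{0})=0$, and then $f'(y^{0})\neq0$.
The polynomial curve $c(z)=\widetilde{\varphi}(c)(z\cdot y^{0},1)$ satisfies
\[
\te_{j}(c(z),1)=0\ \ (j<n),\qquad \te_{n}(c(z),1)=\kappa f'(y^{0})z^{n-1}.
\]
Let $\mu>0$ be the maximum of the numbers $\deg_{z}c_{a,i}(z)/i$.
Let $c^{0}\neq 0$ be the point whose coordinates are the coefficients of $z^{i\mu}$ in the $c_{a,i}(z)$.
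Then $\te_{j}(c(z),1)=e_{j}(c^{0})z^{j\mu}+(\text{lower terms})$.
Hence $e_{j}(c^{0})=0$ for $j<n$.
It follows that $e_{n}(c^{0})\neq0$ and $\mu=(n-1)/n$.
But $i\mu$ is an integer for some $0<i<n$.
This contradiction proves the claim.

Thus $S$ is a finite torsion-free module over the normal domain $O_{2}$, say of rank $\nu\ge1$.
Comparing ranks over $\Q[e_{n-1},e_{n}]$, we find $\nu\chi(M)=\chi(Y)\,n/\gamma$.
Since $\chi(Y)<\chi(M)$, this forces $\gamma=n-1$ and $\nu=1$, so that $S=O_{2}$.
By Nakayama's lemma and freeness over $\Q[t]$, the map $P[t]/(\te_{l+1},\ldots,\te_{n-2})\to S[t]$ is then an isomorphism.
So the fibre over $t=1$ is $\Spec O_{1}/((v+\kappa)f')$, and all its points are rational.
By the claim, every branch contains a point with $v=-\kappa$.
Hence every branch is rational, which contradicts Lemma~\ref{lem:2-1}.
\end{proof}

The module $\Rel(B)$ is the kernel of a map between finite free $R$-modules, so it is reflexive.
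By \eqref{loc}, we may regard it as a submodule of $\Rel(F)\otimes R$ of full rank.

\begin{lemma}
\label{lem:4-3}
Let $k\ge 3$ and $j\ge n-2$.
Then $\Rel_{j}(F)\otimes1\subset\Rel(B)$.
\end{lemma}
\begin{proof}
By reflexivity, it suffices to check this at the primes of height one.
By \eqref{loc}, it is then enough to show, for each $\alpha$, that the $\Q[\alpha]$-module $N=\Rel(F)[\alpha]/\Rel(B_{\alpha}^{0})$ vanishes in degrees at least $n-2$.
This module has finite length.
A nonzero element of its top degree $j_{0}$ is killed by $\alpha$.
So it gives a nonzero element of degree $j_{0}+1$ in the kernel of $\Rel(B_{\alpha}^{0})/\alpha\to\Rel(F)$.
As $\Q[\alpha]$ is a principal ideal domain, $\Rel(B_{\alpha}^{0})$ is a direct summand of the first term of $L(B_{\alpha}^{0})$.
Hence $\Rel(B_{\alpha}^{0})/\alpha$ injects into $\Rel(F_{\alpha})$.
By Lemma~\ref{lem:4-2}, the kernel of $\Rel(F_{\alpha})\to\Rel(F)$ lies in degrees at most $n-2$.
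Therefore $j_{0}\le n-3$.
\end{proof}

\subsection{An integrality argument}
\label{sect:4.2}

We next use $K$-theory to show that further relations survive on $F$.
The lattice which appears is that of a stunted projective space, and the final computation is of the type introduced by Atiyah and Todd \cite{AT}.

Let $\Lambda$ be the module of relations of the $\Z_{(2)}$-algebra $K^{0}(M)\otimes\Z_{(2)}$.
The Chern character identifies $\Lambda\otimes\Q$ with $\Rel(M)$.
We identify $\Rel(M)$ with $u^{l}\Q[u]/(u^{n})$ by $\rho_{j}\mapsto(-1)^{j-1}u^{j-1}$, and we put $\zeta=\exp(u)-1$.

\begin{lemma}
\label{lem:4-4}
The elements $\zeta^{l},\ldots,\zeta^{n-1}$ form a basis of $\Lambda$.
In particular, the lowest nonzero coefficient of an element of $\Lambda$ lies in $\Z_{(2)}$.
\end{lemma}
\begin{proof}
Let $x_{1},\ldots,x_{n}$ be the Chern roots of the tautological bundles.
The ring $K^{0}(M)$ has Borel's presentation with $x_{i}$ replaced by $\exp(x_{i})-1$.
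So the elementary symmetric functions $e_{j}^{K}$ of the $\exp(x_{i})-1$, for $l<j\le n$, form a basis of $\Lambda$.
A product of two symmetric series without constant term lies in $\m J$, so we may ignore such products.
By Newton's identities, $\sum_{i}f(x_{i})$ then corresponds to the derivative $f'(u)$, and $e_{j}^{K}$ may be replaced by $\pm\frac1j\sum_{i}(\exp(x_{i})-1)^{j}$.
Hence $e_{j}^{K}$ corresponds to $\pm\zeta^{j-1}(1+\zeta)$.
\end{proof}

\begin{lemma}
\label{lem:4-5}
Let $k\ge 3$, and let $\Delta$ be the set of those $j\in\{n-2,n-1\}$ for which $\rho_{j}|_{F}\neq0$.
Suppose that $\lambda=\sum_{j}\lambda_{j}\rho_{j}\in\Lambda$ satisfies $\lambda_{j}\rho_{j}|_{F}=0$ for all $j\notin\Delta$.
Then $\sum_{j\in\Delta}\lambda_{j}\rho_{j}\in\Lambda$.
\end{lemma}
\begin{proof}
For a compact $K$-space $Y$, put
\[
\cK(Y)=\varprojlim_{N}\ K^{0}\bigl(Y\times_{K}(S^{2N+1})^{2}\bigr)\otimes\Z_{(2)}.
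\]
This is an algebra over the regular local ring $\hR=\Z_{(2)}[[\eta_{1},\eta_{2}]]$, where $1+\eta_{1}$ and $1+\eta_{2}$ are the basic characters of $K$.
The Chern character identifies $\Q[[t_{1},t_{2}]]$ with the completion of the localization of $\hR$ at $(\eta_{1},\eta_{2})$.

The integral cohomology of $M$ is even and torsion-free.
Hence $\cK(M)$ is finite and free over $\hR$, its reduction at $\eta=0$ is $K^{0}(M)\otimes\Z_{(2)}$, and
\[
\cK(M)\otimes_{\hR}\Q[[t_{1},t_{2}]]\simeq B\otimes_{R}\Q[[t_{1},t_{2}]].
\]
The regular sequence $e_{1}^{K},\ldots,e_{n}^{K}$ lifts by flatness, so we may take both terms of $L(\cK(M))$ to be finite and free.
Let $L_{1}$ be its first term, and put $\cR=\Rel(\cK(M))\subset L_{1}$.
Then $\cR$ and $\Rel(B)$ become isomorphic over $\Q[[t_{1},t_{2}]]$, compatibly with the reduction maps $\cR\to\Lambda$ and $\Rel(B)\to\Rel(M)$.

By \cite{Mo}, $M$ embeds equivariantly in a representation of $K$.
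So there is an equivariant map from $M$ to a complex representation $V$ with $V^{K}=0$, whose zero set is $M^{K}$.
The Euler class of $V$ kills the relative $K$-groups of $(M,M^{K})$ for every $N$.
Hence its square kills the kernel and the cokernel of $\cK(M)\to\cK(M^{K})$.
This Euler class is a product of elements $1-\xi$ with $\xi$ a nontrivial character, so it is not divisible by $2$.
Therefore $\cK(M)\to\cK(M^{K})$ is an isomorphism at the prime $2\hR$.
Write $\cR_{(2)}$ for the localization of $\cR$ at this prime.
Since $K$ acts trivially on $F$, we obtain a map
\[
\sigma:\Lambda\to\Rel(K^{0}(F)\otimes\Z_{(2)})\to\Rel(\cK(F))\to\cR_{(2)}.
\]
The Adams operation $\psi=\psi^{2}$ is the Frobenius map on $\hR/2\hR$.
So it acts on $\cR_{(2)}$, and it commutes with $\sigma$.
The Chern character embeds $\cR_{(2)}$ in $\Rel(F)\otimes\Frac\Q[[t_{1},t_{2}]]$, and it sends $\sigma(w)$ to $w|_{F}\otimes1$.

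Let $j\in\Delta$, and let $w\in\Lambda$ be a nonzero multiple of $\rho_{j}$.
We claim that $\sigma(w)\in\cR$.
Let $a\in\hR$ be the least common denominator of the coordinates of $\sigma(w)$ in a basis of $L_{1}$.
It is prime to $2$.
By Lemma~\ref{lem:4-3}, these coordinates lie in $\Q[[t_{1},t_{2}]]$, so the constant term $a(0)$ is nonzero.
Because $\psi(w)=2^{j}w$, we have $2^{j}\psi(a)\sigma(w)\in\cR$.
Hence $a$ divides $\psi(a)$, and so it divides $\psi^{\circ i}(a)$ for all $i$.
These elements converge to $a(0)$ in the $(2,\eta_{1},\eta_{2})$-adic topology, in which all ideals are closed.
Thus $a$ divides $a(0)$, which is a unit times a power of $2$.
So $a$ is a unit, and the claim follows.

By hypothesis, $2^{i}\sigma(\lambda)$ is a $\Z_{(2)}$-linear combination of such elements $\sigma(w)$ for some $i$.
As its denominators are prime to $2$, we conclude that $\sigma(\lambda)\in\cR$.
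For $j\in\Delta$, the element $\rho_{j}|_{F}\otimes1$ of $\Rel(B)$ is homogeneous of degree $j$.
Its reduction in $\Rel(M)$ is therefore a multiple of $\rho_{j}$, and restriction to $F$ shows that it equals $\rho_{j}$.
So the reduction of $\sigma(\lambda)$, which lies in $\Lambda$, is $\sum_{j\in\Delta}\lambda_{j}\rho_{j}$.
\end{proof}

From now on, put $d=\min(k,4)$.

\begin{proposition}
\label{prop:4-6}
We have $\rho_{j}|_{F}\neq0$ for $n-d<j<n$.
\end{proposition}
\begin{proof}
We may assume that $k\ge 3$.
We use Lemmas~\ref{lem:4-4} and \ref{lem:4-5}, the equation $\rho_{n}|_{F}=0$, and
\[
\zeta^{i}=u^{i}+\frac{i}{2}u^{i+1}+\frac{i(3i+1)}{24}u^{i+2}+\cdots.
\]
Taking $\lambda=\zeta^{n-2}$, we get $u^{n-2}\in\Lambda$.
So $\frac{n-2}{2}u^{n-1}\in\Lambda$, and $n$ is even.
If $\rho_{n-2}|_{F}=0$, then $\lambda=\zeta^{n-3}$ gives $\frac{n-3}{2}u^{n-2}\in\Lambda$, which is impossible.
Hence $\Delta=\{n-2,n-1\}$.
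Now $\lambda=\zeta^{n-3}$ gives $\frac{(n-3)(3n-8)}{24}u^{n-1}\in\Lambda$, so $8$ divides $n$.

Finally, suppose that $k\ge4$ and $\rho_{n-3}|_{F}=0$, and put $i=n-4$.
Then $\lambda=\zeta^{i}$ gives $\frac i2u^{i+1}+\frac{i(3i+1)}{24}u^{i+2}\in\Lambda$.
Subtracting $\frac i2\zeta^{i+1}$, we find $\frac{i(3i+5)}{24}\in\Z_{(2)}$.
This is false, because $i\equiv4 \pmod 8$.
\end{proof}

\subsection{Faces as principal divisors}
\label{sect:4.3}

Write $\mathbf{e}$ for the sequence $\te_{n-d+1},\ldots,\te_{n-1}$, and put
\[
\tO=(R\otimes P)/(\te_{l+1},\ldots,\te_{n-d}),\qquad \tC=\tO/(\mathbf{e}).
\]
These are flat deformations of $O_{d}$ and $O_{1}$ over $R$, and $B=\tC/(\te_{n})$.

If $k\le4$, then $\tO$ is a polynomial ring.
If $k\ge5$, then $\dim\tO=6$, and the singular locus of $\tO$ is a cone which meets $t=0$ at most in the origin, by Lemma~\ref{lem:2-1}.
So this locus has dimension at most $2$.
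By Grothendieck's theorem \cite[XI, Corollaire 3.14]{Gr}, a local complete intersection which is factorial in codimension at most $3$ is factorial.
Hence, in both cases, every homogeneous unmixed ideal of height one in $\tO$ is principal.

\begin{lemma}
\label{lem:4-7}
Let $B\to B'\to A\otimes R$ be a factorization of the restriction map through a CI algebra $B'$ which is generically a direct factor of $B$.
Then every finite graded presentation of $B'$ can be written as $B'=R[y]/(f_{1},\ldots,f_{\nu},\mathbf{e})$ with a regular sequence.
For any such choice, put $S=R[y]/(f_{1},\ldots,f_{\nu})$.
The kernel of $\tO\to S$ is generated by one homogeneous element $h$.
The modules $\tO/(h)\subset S$ are free of the same finite rank over $R[\mathbf{e}]$, and $h$ generates the kernel of $\tC\to B'$.
\end{lemma}
\begin{proof}
Lift $B\to B'$ to a map $R\otimes P\to R[y]$.
By Proposition~\ref{prop:4-6}, the classes of $\mathbf{e}$ in $\Rel(B'/R_{+}B')$ are nonzero, and they have distinct degrees.
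So $\mathbf{e}$ is part of a minimal generating set of the ideal of $B'$.
For $j\le n-d$, the element $\te_{j}$ maps into $(f_{1},\ldots,f_{\nu})$ for degree reasons.
Thus $S$ is an $\tO$-algebra.

The ring $S$ is finite and free over $R[\mathbf{e}]$.
So it is a Cohen--Macaulay $\tO$-module of codimension one, and the kernel of $\tO\to S$ is a principal ideal $(h)$.
The ring $\tO/(h)$ is Cohen--Macaulay of dimension $d+1$ and finite over $R[\mathbf{e}]$, hence free.
Modulo $\mathbf{e}$, its inclusion into $S$ is generically surjective.
Therefore the two ranks agree, and the determinant of the inclusion is nonzero modulo $\mathbf{e}$.
This shows that $\tC/(h)\to B'$ is injective.
\end{proof}

We apply this to $B'=A\otimes R$ and to $B'=B_{\alpha}$.
We obtain homogeneous elements $g,b,b_{\alpha}\in\tC$ such that
\[
\ker(\tC\to A\otimes R)=(g),\qquad \ker(\tC\to B_{\alpha})=(gb_{\alpha}),\qquad \te_{n}=gb,
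\]
and $b_{\alpha}$ divides $b$.
Put $\delta=\deg g\ge1$.
The quotient of $\tC$ by any product of divisors of $\te_{n}$ is finite and free over $R$.
So the zero set of such a product is a union of graphs of the maps $c(q)$.
For $g$, it is the zero section.
For $b_{\alpha}$, it consists of the graphs with $q\in F_{\alpha}^{K}\setminus F$.

Let $q\in M^{K}\setminus F$.
Then $g(q)$ is a nonzero binary form of degree $\delta$.
By \eqref{collide}, its zeros are exactly the lines $\alpha=0$ for which $q\in F_{\alpha}$.
In particular, there are finitely many weights, and $q$ lies in some $F_{\alpha}$.
If $q\in F_{\alpha}$, then $\alpha$ divides $x(q)$ for every $x\in P$ of degree $1$.
Together with Lemma~\ref{lem:2-3}, this proves the first two assertions of Theorem~\ref{thm:two}.

\begin{lemma}
\label{lem:4-8}
For every weight $\alpha$, the image of $g$ in $B_{\alpha}$ lies in $B_{\alpha}^{0}$ and generates the kernel of $B_{\alpha}\to A\otimes R$.
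Moreover, $b=\prod_{\alpha}b_{\alpha}$ up to a constant.
\end{lemma}
\begin{proof}
Let $I$ be the kernel of $B_{\alpha}^{0}\to A[\alpha]$, and let $\mathfrak{n}$ be the graded maximal ideal of $B_{\alpha}^{0}$.
At the prime $(\alpha)$ of $R$, the map $B\to B_{\alpha}$ is surjective, so $g$ generates $I[\beta]$ there.
Hence $I/\mathfrak{n}I$ is one-dimensional, and $I$ is a principal ideal $(g_{\alpha})$.
After scaling $g_{\alpha}$, we have $g=g_{\alpha}D$ in $B_{\alpha}$, where $D\equiv\beta^{\varepsilon}$ modulo $\mathfrak{n}$ and $\varepsilon\ge0$.
Call $\alpha$ {\it regular} if $\varepsilon=0$.
We must show that all weights are regular.

For $q\in F_{\alpha}^{K}\setminus F$, the form $g_{\alpha}(q)$ is a constant times a power of $\alpha$, while $D(q)\equiv\beta^{\varepsilon}$ modulo $\alpha$.
So $\alpha$ is regular if and only if $q$ lies in no other $F_{\alpha'}$.
In particular, every nonzero linear form $x(q)$ is a regular weight.

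It also follows that the $b_{\alpha}$ with $\alpha$ regular are generically pairwise comaximal.
So their product divides $b$ generically, and then in $\tC$ by freeness over $R$.
Let $b_{0}$ be the quotient.
Its zero set consists of the graphs of the $c(q')$ for which $q'$ lies in no $F_{\alpha}$ with $\alpha$ regular.
For such $q'$ we have $x(q')=0$ for all $x\in P$ of degree $1$.

Choose $x$ and $q$ such that $\alpha=x(q)\neq0$.
If $\deg b_{0}>0$, then the binary form $b_{0}(q)$ has a zero $\tau\neq0$.
So $c(q)(\tau)=c(q')(\tau)$ for some $q'$ as above.
Then $\alpha(\tau)=0$, and \eqref{collide} gives $q'\in F_{\alpha}$, which is a contradiction.
Hence $b_{0}$ is a constant.
So every fixed point lies in some $F_{\alpha}$ with $\alpha$ regular, and there are no other weights.
\end{proof}

\begin{lemma}
\label{lem:4-9}
The map $B\to A\otimes R$ is surjective, and so is $B\to B_{\alpha}$ for every weight $\alpha$.
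\end{lemma}
\begin{proof}
Fix a weight $\alpha$, and put $B'=B_{\alpha}/(g)=(B_{\alpha}^{0}/I)[\beta]\subset A\otimes R$.
This algebra is free over $R$.
At the prime $(\alpha)$ it agrees with $\tC/(g)$, whose fibres are complete intersections.
Its fibre there is $(B'/R_{+}B')\otimes\Q(\beta)$.
So $B'$ is a CI algebra.

Apply Lemma~\ref{lem:4-7} to $B_{\alpha}$ and to $B'$, with the same variables $y$ and the same lift.
Let $S$ and $S'$ be the resulting rings, and let $(h)$ be the kernel of $\tO\to S'$.
After changing the relations of $S$ by multiples of $\mathbf{e}$, we may assume that $S'$ is a quotient of $S$.
Both rings are free over $R[\mathbf{e}]$.
So the kernel of $S\to S'$ reduces modulo $\mathbf{e}$ to $gB_{\alpha}=hB_{\alpha}\neq0$.
By Nakayama's lemma, this kernel is $hS$.

We claim that $\tO\to S'$ is surjective.
Otherwise its cokernel is presented by a square matrix over $R[\mathbf{e}]$, so its support is a cone of dimension $d$.
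The support of $hS$ is a homogeneous hypersurface in $\Spec\tO$, which is defined by one equation.
These two supports meet in dimension at least $d-1$.
Hence they have a common point $\p$ at which $\tO$ is regular.

Localize at $\p$.
The module $S'_{\p}$ has projective dimension one, and it is not cyclic.
So it has a minimal presentation by a square matrix $\Theta$ of size $\mu\ge2$.
Since $S'$ agrees with $\tO/(h)$ in codimension one, $\det\Theta$ equals $h$ up to a unit.
Lift the generators of $S'_{\p}$ to a surjection $\pi:\tO_{\p}^{\mu}\to S_{\p}$.
Then $\pi(\Theta\tO_{\p}^{\mu})=hS_{\p}$.
The entries of the adjugate matrix of $\Theta$ lie in $\p$, and so
\[
hS_{\p}=\pi\bigl(\Theta\,{\rm adj}(\Theta)\,\tO_{\p}^{\mu}\bigr)\subset\p\cdot hS_{\p}.
\]
Thus $hS_{\p}=0$, contrary to the choice of $\p$.
This proves the claim.

Hence the image of $B$ in $A\otimes R$ is $B'$, which is stable under $\partial_{\alpha}$.
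There are at least two weights, so this image is stable under $\partial/\partial t_{1}$ and $\partial/\partial t_{2}$.
It is therefore of the form $A'\otimes R$, and $A'=A$ by comparing ranks.
Finally, $B\to B_{\alpha}$ is surjective modulo $g$, hence surjective.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}
\label{sect:4.4}

By Lemma~\ref{lem:4-9}, we may choose the lifts $c$ so that their restrictions lie in $A\otimes1$.
The kernel of $R\otimes P\to A\otimes R$ is then extended from $P$.
So we may replace $g$ by its reduction at $t=0$, which we regard as an element of $P$.
Thus $A=O_{1}/(g)$.
We need one more lemma.

\begin{lemma}
\label{lem:4-10}
Let $v:P\to A$ be a derivation of degree less than $-\delta$ such that $v(e_{j})=0$ for $l<j<n$.
Then $v=0$.
\end{lemma}
\begin{proof}
For degree reasons, $v(g)=0$ and $v(c_{a,1})=0$ for all $a$.
Since $e_{n}\in(e_{l+1},\ldots,e_{n-1},g)$, we also have $v(e_{n})=0$.
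The ring $\Gamma=O_{2}/(g)$ is Cohen--Macaulay of dimension one, and $A=\Gamma/(e_{n-1})$.
Since $\deg v\le-2$, the derivation $v$ lifts to a derivation $P\to\Gamma$ which kills all $e_{j}$ and all $c_{a,1}$.
The ring $\Gamma$ embeds in $\Gamma[1/e_{n-1}]$.
So it suffices to show that the $de_{j}$ and the $dc_{a,1}$ span the cotangent space at every point where $E=z^{n}+e_{n-1}z+e_{n}$ and $e_{n-1}\neq0$.

Such a polynomial $E$ has at most one multiple root $z_{0}$, and this root is double.
A tangent vector $(\dot{C}_{a})$ killed by the above forms satisfies $\sum_{a}\dot{C}_{a}/C_{a}=0$ and $\deg\dot{C}_{a}\le n_{a}-2$.
A pole of $\dot{C}_{a}/C_{a}$ must also be a root of another $C_{a'}$.
So $\dot{C}_{a}/C_{a}$ has at most a simple pole at $z_{0}$ and no other pole, while it vanishes to second order at infinity.
Hence $\dot{C}_{a}=0$.
\end{proof}

Let $\alpha$ be a weight.
The annihilator of $g$ in $B_{\alpha}=\tC/(gb_{\alpha})$ is $(b_{\alpha})$.
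By Lemma~\ref{lem:4-8} it is extended from $B_{\alpha}^{0}$, so the image of $b_{\alpha}$ lies in $B_{\alpha}^{0}$.
The elements $g$ and $b_{\alpha}$ are generically comaximal.
In particular $b_{\alpha}(p)\neq0$.
So, after scaling, the image $\bar{b}_{\alpha}\in A[\alpha]$ of $b_{\alpha}$ is a monic polynomial in $\alpha$ of degree $\deg b_{\alpha}\ge1$.
Also, $g$ is not a zero divisor on $\tC/(b_{\alpha})$, and hence
\begin{equation}
\label{graded}
g^{N}B_{\alpha}/g^{N+1}B_{\alpha}\simeq(A\otimes R)/(\bar{b}_{\alpha})\qquad(N\ge1).
\end{equation}

We shall prove, for each $N\ge1$, that the lifts $c$ and the generators $\te_{l+1},\ldots,\te_{n-1}$ of the ideal of $\tC$ can be chosen so that
\begin{equation}
\label{induct}
\te_{j}=e_{j}+g^{N}a_{j}\ \text{ with } a_{j}\in R_{+}\otimes P,\qquad
\partial_{\alpha}c=g^{N}v_{\alpha}\ \text{ with } v_{\alpha}\in (B_{\alpha})^{k},
\end{equation}
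for $l<j<n$ and for all weights $\alpha$.
For $N=1$, note that $\te_{j}-e_{j}$ lies in $R_{+}\cdot(\te_{l+1},\ldots,\te_{n-1},g)$, and that $\partial_{\alpha}c$ restricts to zero on $F$.

Assume \eqref{induct} for $N$.
Let $\Jac$ be the matrix $(\partial e_{j}/\partial c)_{l<j<n}$, and put $a=(a_{j})$.
Apply $\partial_{\alpha}$ to the equations $\te_{j}=0$ in $B_{\alpha}$.
Using $\partial_{\alpha}g=0$ and \eqref{graded}, we obtain
\begin{equation}
\label{first-order}
\Jac\cdot v_{\alpha}+\partial_{\alpha}a\equiv0\pmod{\bar{b}_{\alpha}}
\end{equation}
in $A^{k-1}\otimes R$.
Put $U=A^{k-1}/\Jac\cdot A^{k}$, and let $\bar{a}\in U\otimes R$ be the class of $a$.
Let $r_{\alpha}$ be the remainder of $\bar{a}$ on division by $\bar{b}_{\alpha}$.
By \eqref{first-order}, $r_{\alpha}\in U[\alpha]$.
If $\alpha'$ is another weight, then $r_{\alpha}$ and $r_{\alpha'}$ are both equal to the remainder of $\bar{a}\in U[\alpha,\alpha']$ modulo $(\bar{b}_{\alpha},\bar{b}_{\alpha'})$.
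Hence all the $r_{\alpha}$ are equal to one element $r_{0}\in U$.

Each $\bar{b}_{\alpha'}$ is a nonzero divisor on $(U\otimes R)/(\bar{b}_{\alpha})$ for $\alpha'\neq\alpha$.
So $\bar{a}-r_{0}$ is divisible by $\prod_{\alpha}\bar{b}_{\alpha}$.
By Lemma~\ref{lem:4-8}, this product has degree $n-\delta$ in $t$, and its leading form is a nonzero element of $R$.
On the other hand, $\deg a_{j}=j-N\delta<n-\delta$.
Therefore $\bar{a}=r_{0}$, and setting $t=0$ gives $\bar{a}=0$.

Thus $a=\Jac\cdot w$ in $A^{k-1}\otimes R$, for some homogeneous $w\in(R_{+}\otimes P)^{k}$.
Replace $c$ by $c+g^{N}w$.
This does not change the restrictions of $c$ to $F$, and for degree reasons it does not change $g$.
By Taylor's formula, $e_{j}(c)$ now lies in $g^{N+1}R_{+}\tC$.
This gives the first condition in \eqref{induct} for $N+1$.
The second condition still holds for $N$, and \eqref{first-order} now reads $\Jac\cdot v_{\alpha}\equiv0$.
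Expand $v_{\alpha}$ in a monomial $A$-basis of $(A\otimes R)/(\bar{b}_{\alpha})$.
Its coefficients are derivations $P\to A$ of degree less than $-N\delta$, so they vanish by Lemma~\ref{lem:4-10}.
Hence $\partial_{\alpha}c\in g^{N+1}B_{\alpha}$, and the induction is complete.

For $N>n$, we obtain $\te_{j}=e_{j}$ for all $j<n$, i.e., $\tC=R\otimes O_{1}$.
Together with Lemmas~\ref{lem:4-8} and \ref{lem:4-9}, this proves Theorem~\ref{thm:two}.

\section{Main theorem}
\label{sect:5}

We are now ready to prove Theorem~\ref{main:1}.
If $k=1$, then $P$ has a single generator $x$, and there are at most $\chi(M)=n$ forms $x(q)$.
One of them is zero, so $\dim T\le n-1$ by Lemma~\ref{lem:2-3}.
From now on, suppose that $k\ge2$ and $\dim T\ge n$.

\subsection{Reduction to $G_{2}(\C^{6})$}
\label{sect:5.1}

Let $F_{0}\ni p$ be a minimal face with $\rho_{n-1}|_{F_{0}}\neq0$.
By Corollary~\ref{cor:detect}, its rank is at most $n-2$.
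So some $2$-torus $K\subset T$ fixes $F_{0}$ pointwise, and Theorem~\ref{thm:two} applies to every such $K$.

Take a weight $\alpha$ and a rational $\tau\in\algk$ with $b_{\alpha}(p)(\tau)\neq0$.
Let $\{z\cdot c^{0}\}$ be any branch.
At $t=0$, the product $g\prod_{\alpha} b_{\alpha}$ is a nonzero constant multiple of $e_{n}$, so none of its factors vanishes at $c^{0}$.
Hence $b_{\alpha}(z\cdot c^{0},\tau)$ is a nonconstant polynomial in $z$ with nonzero constant term.
A root of it gives a nonzero point of the branch which lies in the fibre of $\Spec H_{K}^{*}(M)$ over $\tau$.
This point is rational.
So every branch is rational, and by Lemma~\ref{lem:2-1} we have $\Fl=G_{2}(\C^{n})$ with $n=4$ or $6$.

In these cases, write $P=\Q[c_{1},c_{2}]$.
Since $z^{2}-1$ divides $z^{n}-1$, the line $c_{1}=0$ is a branch.
The elements $g$ and $b_{\alpha}|_{t=0}$ do not vanish on it, so they have even degrees.
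There are at least three of them, and their degrees add up to $n$.
This excludes $n=4$.
For $n=6$, it shows that there are exactly two weights, and that $g$ and the $b_{\alpha}$ have degree $2$ and involve $c_{2}$.

\subsection{Torus actions on $G_{2}(\C^{6})$}
\label{sect:5.2}

In the remaining case we use the whole torus $T$.
Here
\[
e_{5}=\pm c_{1}(c_{1}^{2}-c_{2})(c_{1}^{2}-3c_{2}).
\]

Let $K'$ be the largest subtorus fixing $F_{0}$.
If $\dim K'\ge3$, then by Lemma~\ref{lem:2-3} three of the forms $c_{1}(q)$ are independent on $K'$.
They remain pairwise independent on a suitable $2$-torus $K\subset K'$, which then has three weights.
This is impossible.
Hence $K'=K$ has dimension $2$, the face $F_{0}=F$ has rank $4$, and $\dim T=6$.

Choose $T$-equivariant lifts $c_{1},c_{2}$ which restrict to those of Theorem~\ref{thm:two}, fix a weight $\alpha$, and let $R=H^{*}(BT)$.
The presentations in Theorem~\ref{thm:two} lift to
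\[
H_{T}^{*}(F)=R[c_{1},c_{2}]/(\te_{5},\,c_{2}-Q_{0}),\qquad
H_{T}^{*}(F_{\alpha})=R[c_{1},c_{2}]/\bigl(\te_{5},\,(c_{2}-Q_{0})(c_{2}-Q_{1})\bigr).
\]
Here $Q_{0}$ and $Q_{1}$ are quadratic forms in $(c_{1},t)\in\C\times\algt_{\C}$.
On $0\times\algk$, the form $Q_{0}$ vanishes and $Q_{1}$ does not.
Let $\pi_{i}$ be the result of substituting $c_{2}=Q_{i}$ in $\te_{5}$.
Each $\pi_{i}$ is a nonzero constant times a product of five linear forms of the type $c_{1}-c_{1}(q)$.
Write $\pi_{0}=\kappa\ell_{1}\cdots\ell_{5}$.

Let $V$ be the $5$-dimensional space of linear forms which vanish on $0\times\algk$.
We claim that $\ell_{1},\ldots,\ell_{5}$ is a basis of $V$.
Otherwise, all $c_{1}(q)$ with $q\in F^{T}$ vanish on a subtorus $K''\supsetneq K$.
Then $H_{K''}^{*}(F)=H^{*}(BK'')[c_{1}]/(c_{1}^{5})$.
By localization, $F^{K''}$ is connected and $H^{*}(F)\to H^{*}(F^{K''})$ is an isomorphism.
This contradicts the minimality of $F_{0}$.

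On $\C\times\algk_{\C}$, we have $\pi_{1}=\pm c_{1}(c_{1}^{2}-Q_{1})(c_{1}^{2}-3Q_{1})$, which is divisible by $c_{1}$ exactly once.
So exactly one of the five factors of $\pi_{1}$ lies in $V$, and at least four of the $\ell_{i}$ do not divide $\pi_{1}$.
The quadratic form $Q=Q_{1}-Q_{0}$ divides $\pi_{1}-\pi_{0}$.
Hence, on each of these four hyperplanes $\ell_{i}=0$, it is a product of linear forms.
If $Q$ had rank at least $3$, then its rank would be at most $4$, and these four $\ell_{i}$ would vanish on its radical.
Then $Q$ would be a polynomial in them, whereas it does not vanish on $0\times\algk$.
Therefore $Q=\omega_{1}\omega_{2}$, with complex linear forms $\omega_{1},\omega_{2}\notin V$.

Since $\pi_{1}\equiv\pi_{0}$ modulo $\omega_{1}$, unique factorization gives
\[
\pi_{1}=\kappa\prod_{i=1}^{5}(\ell_{i}+\mu_{i}\omega_{1}),
\]
where exactly four of the constants $\mu_{i}$ are nonzero.
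If $\omega_{2}$ is proportional to $\omega_{1}$, then $\omega_{1}^{2}$ divides $\pi_{1}-\pi_{0}$.
So $\sum_{i}\mu_{i}\prod_{j\neq i}\ell_{j}=0$, which is impossible.
Otherwise, we work modulo $\omega_{2}$, where the $\ell_{i}$ are still independent and $\omega_{1}\neq0$.
Each $\ell_{i}+\mu_{i}\omega_{1}$ is then a multiple of some $\ell_{j}$.
So, whenever $\mu_{i}\neq0$, the form $\omega_{1}$ is a combination of at most two of $\ell_{1},\ldots,\ell_{5}$, in which $\ell_{i}$ occurs.
This can happen for at most two indices $i$.

This contradiction completes the proof of Theorem~\ref{main:1}.

\section{Applications to geometry}
\label{sect:6}

We finally pass from tori to compact Lie groups, and prove Theorem~\ref{main:2}.
Let $G$ be as in that theorem, with maximal torus $T$ and Weyl group $W$, and put $R=H^{*}(BT)$.
The algebra $H_{G}^{*}(M)$ is free over $H^{*}(BG)=R^{W}$, and
\[
H_{G}^{*}(M)=(R^{W}\otimes P)/(\te_{l+1},\ldots,\te_{n}),\qquad H_{T}^{*}(M)=R\otimes_{R^{W}}H_{G}^{*}(M).
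\]
In this section the lifts $c$ are taken in $H_{G}^{*}(M)$, and they need not vanish at $p$.

\subsection{The bound for the dimension}
\label{sect:6.1}

By Lemma~\ref{lem:2-3}, the following holds for $\tau\in\algt_{\C}$:
\begin{equation}
\label{rigid}
\text{if $\te_{j}$ specializes to $e_{j}$ at $\tau$ for all $j$, then $\tau=0$.}
\end{equation}
The coefficients of the $\te_{j}$ are invariants of degree at most $n$.
So the invariants of positive degree at most $n$ have no common zero other than $0$.

Let the simple factors of $G$ have ranks $r_{i}$ and Coxeter numbers $h_{i}$.
Recall that the $i$th factor has dimension $r_{i}(h_{i}+1)$, and that $h_{i}$ is the largest degree of its $r_{i}$ basic invariants.
Fewer than $r_{i}$ forms in $r_{i}$ variables have a nonzero common zero, so $h_{i}\le n$.
By Theorem~\ref{main:1},
\[
\dim G=\dim Z(G)+\sum_{i}r_{i}(h_{i}+1)\le(n+1)\dim T\le n^{2}-1.
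\]

\subsection{The case of equality}
\label{sect:6.2}

Assume that $\dim G=n^{2}-1$.
Then $G$ is semisimple of rank $n-1$, and $h_{i}=n$ for all $i$.
On the common zero set of the invariants of positive degree less than $n$, we have $\te_{j}=e_{j}$ for $j<n$, and $\te_{n}-e_{n}$ is a single invariant.
If $G$ had two simple factors, this zero set would have dimension at least $2$, contrary to \eqref{rigid}.
So $G$ is simple, of rank $n-1$ and with Coxeter number $n$.
Thus it is of type $A_{n-1}$, and $R^{W}=\Q[\sigma_{2},\ldots,\sigma_{n}]$, where the $\sigma_{j}$ are the elementary symmetric functions.

\begin{lemma}
\label{lem:6-1}
The ring $H_{G}^{*}(M)$ is a normal domain.
\end{lemma}
\begin{proof}
By \eqref{rigid}, $\sigma_{n}$ occurs in $\te_{n}$ with a nonzero coefficient.
So, if $k=1$, then $H_{G}^{*}(M)$ is a polynomial ring.
Let $k\ge2$.
Modulo $\sigma_{2},\ldots,\sigma_{n-2}$, we have
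\[
\te_{j}=e_{j}\ \ (j\le n-2),\qquad
\te_{n-1}=e_{n-1}-\kappa'\sigma_{n-1},\qquad
\te_{n}=e_{n}-\kappa\sigma_{n}-x\sigma_{n-1},
\]
where $\kappa,\kappa'\in\Q$, $\kappa\neq0$, and $x\in P$ has degree $1$.

Suppose that $\kappa'=0$.
The surface $\Sigma=\{\sigma_{2}=\cdots=\sigma_{n-2}=0\}\subset\algt_{\C}$ is irreducible, by Lemma~\ref{lem:2-1} for complete flags.
The maps $c(q):\Sigma\to\Spec O_{1}$ are defined over $\Q$, and their images cover $\Spec O_{1}$ because $\kappa\neq0$.
So every branch is the image of one of them, and is defined over $\Q$.
The complement of the origin in a branch is then a torsor under a multiplicative group over $\Q$, so it has a rational point by Hilbert's Theorem 90.
By Lemma~\ref{lem:2-1}, $\Fl=G_{2}(\C^{n})$ with $n=4$ or $6$.
If $c(q)$ maps onto the branch $c_{1}=0$, then $\kappa\sigma_{n}=\pm c_{2}(q)^{n/2}$ on $\Sigma$.
But $\sigma_{n-1},\sigma_{n}$ are local coordinates on $\Sigma$ at the point given by the roots of $z^{n}-z$, so $\sigma_{n}$ has a simple zero there.
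This is a contradiction.

Hence $\kappa'\neq0$, and $H_{G}^{*}(M)/(\sigma_{2},\ldots,\sigma_{n-2})\simeq O_{2}$.
By Lemma~\ref{lem:2-1}, the singular locus of the graded complete intersection $H_{G}^{*}(M)$ therefore has codimension at least $2$.
The lemma follows from Serre's criterion.
\end{proof}

Let $G/H\subset M$ be the orbit of a $T$-fixed point.
The ring $H_{G}^{*}(G/H)=H^{*}(BH)\subset R$ is a domain, and it is finite over $R^{W}$.
By Lemma~\ref{lem:6-1}, the map $H_{G}^{*}(M)\to H^{*}(BH)$ is injective, and the normalized trace splits it as a map of modules.
Applying $\Q\otimes_{R^{W}}-$, we see that $H^{*}(M)\to H^{*}(G/H)$ is injective.
In particular $H^{2m}(G/H)\neq0$, so $G/H=M$.

Since $M$ is simply connected, $H$ is connected.
It contains $T$, and so it contains the centre of $G$.
As the action is effective, $G\simeq PU(n)$, and $H$ is conjugate to a block diagonal subgroup.
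The sizes of the blocks are determined, up to order, by the Poincar\'e polynomial of $M$.
This proves Theorem~\ref{main:2}.

The isometry group of a closed Riemannian manifold is a compact Lie group which acts smoothly.
Hence Corollary~\ref{main:3} follows from Theorems~\ref{main:1} and \ref{main:2}.

\end{document}
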